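\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\DHR}{\mathbf{DHR}}
\newcommand{\sDHR}{\overline{\mathbf{DHR}}}
\newcommand{\QCA}{\mathbf{QCA}}
\newcommand{\FDQC}{\mathbf{FDQC}}
\newcommand{\BrPic}{\mathbf{BrPic}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\Hilb}{\mathbf{Hilb}}
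\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{DHR bimodules and Drinfeld centers beyond fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C.~Jones proved that the DHR bimodules of a spin chain built from a unitary fusion category form its Drinfeld center. We remove the finiteness assumption and the restriction to one dimension. For the chain built from a generating object of any unitary tensor category $\cC$, an intrinsic enlargement of the DHR category is braided equivalent to the unitary center $\cZ(\ind\cC)$. In higher dimensions it is the ind-completion of the M\"uger center. In every case we determine the original DHR category inside it. We then prove that braided equivalences of unitary centers correspond bijectively to Morita equivalences. Hence quantum cellular automata (QCA) modulo circuits map to the Brauer--Picard group for continuous and non-amenable symmetries too. For example, with $U(1)\times U(1)$ symmetry this quotient contains a circle, which the original invariant does not detect.
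\end{abstract}

\tableofcontents

\section{Introduction}

The local operators of a spin chain that commute with a global symmetry are described by the category $\cC$ of charges. If one site carries the charge $X\in\cC$, then the symmetric operators on $N$ consecutive sites form the algebra $\End(X^{\otimes N})$. These algebras assemble into a net $A(\cC,X)$. Dualities, such as that of Kramers and Wannier, are isomorphisms of bounded spread between such nets. It is natural to ask how much of $\cC$ a duality must preserve.

When $\cC$ is a fusion category, this was answered by Jones \cite{J}, extending work of Nill and Szlach\'anyi \cite{NS}. He attached to a net $A$ a braided category $\DHR(A)$ of localizable bimodules. His Theorem C says that, for a self-dual and strongly tensor generating $X$, the net $A=A(\cC,X)$ satisfies algebraic Haag duality and $\DHR(A)\cong\cZ(\cC)$. This yields a homomorphism
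$$\QCA(A)/\FDQC(A)\longrightarrow \mathbf{Aut}_{br}(\cZ(\cC))\cong\BrPic(\cC)$$
on the group of quantum cellular automata modulo finite depth circuits. The homomorphism has been used in the classification of dualities \cite{JL,JSW}. The computation of the DHR category has been extended to rational abstract spin chains \cite{HJJY}, and to multi-fusion chains with infinite dimensional ancillas \cite{BJ}.

All of these results assume finitely many charges or a finite index condition. This excludes particle number conservation, the $SU(2)$ symmetry of the Heisenberg chain, and the Temperley--Lieb chains with loop parameter $\delta\ge2$. For Lie groups, the recent study of dualities in \cite{BVL} finds sectors labelled by representations of the quantum double, which suggests that a center should still appear. However, $\DHR(A)$ turns out to be trivial for the Heisenberg chain. The reason is that DHR bimodules must have finite projective bases, and the charged bimodules of this chain have none.

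We therefore drop finite bases, and with them the requirement that charges can be transported. A bimodule is \emph{locally generated} if it has a dense set of vectors, each commuting with all operators outside some bounded region. It is \emph{saturated} if, in addition, it does not sit with zero orthogonal complement in a larger locally generated bimodule. The saturated bimodules form a category $\sDHR(A)$ which contains $\DHR(A)$ and depends only on the net.

Our first result computes both categories on $\bbZ^n$ for every $n$. The category $\cC$ is taken to be braided if $n=2$ and symmetric if $n\ge3$; this structure is used to define the net. Let $\ind\cC$ be the completion of $\cC$ under Hilbert space direct sums, and set
$$
\cZ_n(\cC)=\begin{cases}
\text{the unitary Drinfeld center }\cZ(\ind\cC), & n=1,\\
\text{the ind-completion of the M\"uger center of }\cC, & n=2,\\
\ind\cC, & n\ge3.
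\end{cases}
$$
We call $X$ \emph{generating} if it contains the unit and every simple object occurs in a power of $X$. After coarse graining, this covers every object of a fusion category, every self-dual object, and every on-site action of a compact group (Example \ref{coarse}).

\begin{thmalpha}\label{A}
Let $X$ be a generating object of a unitary tensor category $\cC$, braided if $n=2$ and symmetric if $n\geq 3$, and let $A$ be the associated net over $\bbZ^n$. Then $A$ satisfies algebraic Haag duality, and the following hold.
\begin{enumerate}
\item $\sDHR(A)$ is canonically a braided C*-tensor category, and $\sDHR(A)\cong\cZ_n(\cC)$.
\item Under this equivalence, $\DHR(A)$ consists of those $Z$ for which $X^{\otimes N}\otimes Z$ is a summand of a finite multiple of $X^{\otimes N}$, for some $N$.
\item Bounded spread isomorphisms between such nets functorially induce braided equivalences of the categories $\sDHR$, and finite depth circuits induce the identity.
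\end{enumerate}
\end{thmalpha}

For $n=1$ and $\cC$ fusion, part (2) gives $\DHR(A)\cong\cZ(\cC)$, without self-duality of $X$ and without subfactor theory.

The identification $\mathbf{Aut}_{br}(\cZ(\cC))\cong\BrPic(\cC)$ in Jones's theorem is due to Etingof, Nikshych and Ostrik \cite{ENO1,ENO2}, whose proof counts dimensions. For infinite unitary categories, Neshveyev and Yamashita \cite{NY} showed that a Morita equivalence induces an equivalence of unitary centers. We prove the converse.

\begin{thmalpha}\label{B}
Let $\cC$ and $\cD$ be any unitary tensor categories. Every unitary braided equivalence $\cZ(\ind\cC)\to\cZ(\ind\cD)$ is induced by a Morita equivalence, which is unique up to equivalence.
\end{thmalpha}

Together these give the rest of Jones's theorem with no finiteness or amenability assumption. They also show that the Morita class is exactly what dualities remember about $\cC$ when the generator is allowed to vary.

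\begin{thmalpha}\label{C}
Let $n=1$, and let $X\in\cC$ and $Y\in\cD$ be generating objects of unitary tensor categories.
\begin{enumerate}
\item For $A=A(\cC,X)$ there is a canonical homomorphism
$$\sDHR:\QCA(A)/\FDQC(A)\longrightarrow\mathbf{Aut}_{br}(\cZ(\ind\cC))\cong\BrPic(\cC).$$
Its image contains the class of every unitary monoidal autoequivalence of $\cC$ that fixes $X$ up to isomorphism.
\item Every bounded spread isomorphism $A(\cC,X)\to A(\cD,Y)$ determines a Morita equivalence between $\cC$ and $\cD$. Every Morita equivalence arises in this way for some choice of generating objects.
\end{enumerate}
\end{thmalpha}

\begin{coralpha}\label{D}
Let $n=1$, and let all chains be built from generating objects.
\begin{enumerate}
\item Chains built from the even Temperley--Lieb categories with distinct parameters $\delta,\delta'\ge2$ are never isomorphic with bounded spread, although all of them have trivial $\DHR$.
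\item If $G$ is compact and connected, then $A(\Rep(G),X)$ is isomorphic with bounded spread to $A(\cD,Y)$ only if $\cD\cong\Rep(G)$.
\item For $G=U(1)\times U(1)$ and $A=A(\Rep(G),X)$, the group $\QCA(A)/\FDQC(A)$ contains a copy of the circle group which acts trivially on $\DHR(A)$.
\end{enumerate}
\end{coralpha}

Theorem \ref{A} has a von Neumann algebraic predecessor. In the representation theory of Popa and Vaes \cite{PV}, developed further in \cite{NY,PSV}, the category $\cZ(\ind\cC)$ describes bimodules of a symmetric enveloping inclusion. That theory starts from a fully faithful action of $\cC$ on a factor, which the tracial completion of a half-chain does not provide in the non-amenable case. We instead work in the quasi-local C*-algebra, using partial isometries that move copies of the unit $\one\subseteq X$ around the lattice. The product state defined by $\one\subseteq X$ is also used in \cite{JNP,FLPS}, where the two-dimensional nets of braided fusion categories and their Hilbert space sectors are studied.

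The proof of Theorem \ref{B} follows the strategy of \cite{ENO1,ENO2} of transporting the canonical Lagrangian algebra. Here that algebra has no unit, like the Frobenius algebras of \cite{AH}, and dimension counts are replaced by direct arguments. We do not determine the kernel or the exact image of the homomorphism in Theorem \ref{C} for a fixed $X$.

\section{Categorical spin systems}

\subsection{Ind-objects and centers}

A \emph{unitary tensor category} $\cC$ is a rigid C*-tensor category with simple unit, finite direct sums and subobjects. We take it to be strict, and write tensor products of objects by juxtaposition. Functors, braidings and monoidal isomorphisms are unitary. We denote standard solutions of the conjugate equations by $R_x:\one\to\bar xx$ and $\bar R_x:\one\to x\bar x$, so that $R_x^*R_x=d_x$ is the dimension of $x$ \cite{LR}.

The objects of $\ind\cC$ are sums $\bigoplus_{a\in\Irr\cC}H_a\otimes a$ with each $H_a$ a Hilbert space, and its morphisms are bounded families of operators \cite{NY}. A dualizable object of $\ind\cC$ has a finite dimensional endomorphism algebra \cite{LR}, and so belongs to $\cC$. A family of morphisms $k_i:c_i\to Z$ is \emph{total} if $tk_i=0$ for all $i$ implies $t=0$. Tensor products of total families are total.

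\begin{lem}\label{gram}
Let $c_i\in\cC$, and let $K_{ij}:c_j\to c_i$ be a matrix whose finite principal submatrices are positive. There are an ind-object $Z$ and a total family $k_i:c_i\to Z$ with $k_i^*k_j=K_{ij}$. If $k_i':c_i\to Z'$ satisfy $(k_i'^*k_j')\le M^2(K_{ij})$ on every finite set of indices, then there is a unique $t:Z\to Z'$ with $tk_i=k_i'$. It is an isometry if $k_i'^*k_j'=K_{ij}$.
\end{lem}

\begin{proof}
For simple $a$, let $H_a$ be the separated completion of $\bigoplus_i\Hom(a,c_i)$ for the form $\ip{f}{f'}1_a=\sum f_i^*K_{ij}f'_j$. The maps $\Hom(a,c_i)\to H_a$ define $k_i$. The maps $f\mapsto\sum k_i'f_i$ have norm at most $M$ and define $t$.
\end{proof}

An object of $\cZ(\ind\cC)$ is an ind-object $Z$ with unitaries $\sigma_x=\sigma_{Z,x}:Zx\to xZ$, natural in $x\in\cC$, such that $\sigma_{xy}=(1_x\otimes\sigma_y)(\sigma_x\otimes1_y)$. These extend naturally to all $x\in\ind\cC$ and give the braiding. We call a morphism \emph{central} if it intertwines the half-braidings.

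For $n\ge2$ the category $\cC$ has a braiding $b$, and we regard $\cZ_n(\cC)$ as the full subcategory of $\cZ(\ind\cC)$ defined by
\begin{equation}\label{transparent}
\sigma_{Z,x}=b_{Z,x}=b_{x,Z}^{-1}\qquad(x\in\cC).
\end{equation}

\subsection{The nets}

Fix $n$, $\cC$ and a generating object $X$ as in Theorem \ref{A}, and an isometry $\iota:\one\to X$. Every simple object then occurs in $X^N$ for all large $N$. Give $\bbZ^n$ the sup metric. A \emph{box} is a product of finite intervals, and a \emph{row} is a line parallel to the first axis. The words left and right refer to the first coordinate.

An ordering of a finite set $S\subseteq\bbZ^n$ is \emph{admissible} if it increases along each row. The copies of $X^{|S|}$ given by two admissible orderings are related by a canonical unitary. For $n\ge3$ it is the symmetry. For $n=2$ it is the braid in which strands from one row do not cross and lower rows pass in front of higher rows. Such a braid is determined by its permutation, so these unitaries compose correctly and define a single object $X^S$.

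We write $S=S_1*\dots*S_k$ if the $S_i$ partition $S$ and listing them in this order is admissible. In that case $X^S=X^{S_1}\cdots X^{S_k}$. For $S\subseteq T$, let $\iota_{S,T}:X^S\to X^T$ be the isometry that inserts $\iota$ at the sites of $T\setminus S$.

For a box $I$ put $A_I=\End(X^I)$. If $I\subseteq S$, write $S=P*I*P'$ and set $a_S=1_{X^P}\otimes a\otimes1_{X^{P'}}$ for $a\in A_I$. Two choices of $P,P'$ differ by moving sites, in rows that miss $I$, from one side to the other. Each such strand passes wholly in front of $X^I$ or wholly behind it, so $a_S$ is independent of the choice.

Let $A=A(\cC,X)$ be the C*-inductive limit of the $A_I$. To an arbitrary subset of $\bbZ^n$ we assign the algebra generated by the boxes it contains. If $I,I'\subseteq S$ are disjoint boxes, then $S=P*I*P''*I'*P'$ after possibly exchanging them. Hence $A_I$ and $A_{I'}$ commute, and $A$ is a discrete net in the sense of \cite{J}. We write $p_S\in A$ for the product of the projections $\iota\iota^*$ at the sites of $S$.

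We recall some terminology from \cite{J}. \emph{Algebraic Haag duality} means that the commutant of $A_{I^c}$ in $A$ is $A_I$ for large balls $I$. An isomorphism of nets has \emph{bounded spread} if it and its inverse enlarge supports by a bounded distance, and $\QCA(A)$ is the group of such automorphisms. The normal subgroup $\FDQC(A)$ is generated by conjugations by products of unitaries with disjoint, uniformly bounded supports.

\begin{ex}\label{coarse}\textbf{Coarse graining.}
Grouping the sites into cubes of side $k$ replaces $X$ by $X^{k^n}$. This changes neither the quasi-local algebra nor any of $\QCA$, $\FDQC$, $\DHR$ and $\sDHR$. It is therefore enough that some power of $X$ be generating for the subcategory formed by the summands of its own powers.

If $X\neq 0$ is self-dual, then $X^2$ has this property. If $\cC$ is fusion, some power of any $X\ne0$ has it, because the summands of the powers of any nonzero object form a fusion subcategory. If a compact group $G\subseteq\mathrm{Aut}(M_d(\mathbb C))=PSU(d)$ acts on each site, then $(\mathbb C^d)^{\otimes d}$ is a generating object of $\Rep(G)$. Indeed, it is faithful, it contains the trivial representation $\Lambda^d\mathbb C^d$, and its dual lies in one of its powers.

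Some hypothesis on $X$ is necessary. If $X=a\oplus b$ in the category of Hilbert spaces graded by the free group on $a,b$, then $A$ is commutative and Haag duality fails.
\end{ex}

\section{Saturated DHR theory}

A \emph{bimodule} is a right Hilbert $A$-module with a unital left action of $A$ by adjointable operators, and $\boxtimes$ is the relative tensor product. For a bimodule $W$ and a box $I$, put
$$W_I=\{\xi\in W: a\xi=\xi a\text{ for all }a\in A_{I^c}\}.$$
We say that such vectors are \emph{localized in $I$}. By definition \cite{J}, $W$ belongs to $\DHR(A)$ if for every sufficiently large cube $I$ there are finitely many $b_i\in W_I$ with $\xi=\sum b_i\ip{b_i}{\xi}$ for all $\xi\in W$. An \emph{embedding} is a bimodule map preserving inner products.

\begin{defn}
A bimodule $W$ is \emph{locally generated} if $\bigcup_IW_I$ is dense. An embedding is \emph{essential} if its range has zero orthogonal complement. A locally generated bimodule is \emph{saturated} if each of its essential embeddings into a locally generated bimodule is onto. We write $\sDHR(A)$ for the category of saturated bimodules and adjointable bimodule maps. A \emph{saturation} of $W$ is an essential embedding of $W$ into a saturated bimodule $\overline W$.
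\end{defn}

\subsection{Bimodules from central objects}

Let $Z\in\cZ_n(\cC)$. Following the inductive limit model in \cite[Section 4]{J}, put $\Phi_I(Z)=\Hom(X^I,X^IZ)$. For $\xi\in\Phi_I(Z)$ and any morphism $g:X^I\to c$, we abbreviate $(g\otimes1_Z)\circ\xi$ to $g\xi$. This gives a left action of $A_I$. The right action is composition, and the inner product is $\ip\xi\eta=\xi^*\eta$.

For $S=P*I*P'$ set
$$\xi_S=(1\otimes\sigma_{X^{P'}})(1_{X^P}\otimes\xi\otimes1_{X^{P'}}):X^S\to X^SZ.$$
For $n\ge2$ this is independent of $P,P'$, by \eqref{transparent} and naturality of the braiding. The maps $\xi\mapsto\xi_J$ for boxes $J\supseteq I$ respect the actions and inner products. We let $\Phi(Z)$ be the completed inductive limit. Then $\Phi(\one)=A$, and $\Phi(t)\xi=(1\otimes t)\xi$ makes $\Phi$ a $*$-functor.

Naturality of $\sigma$ gives $\xi_S\,\iota_{I,S}=\iota_{I,S}\,\xi$. Hence the maps
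$$E_I(\zeta)=\iota_{I,J}^*\,\zeta\,\iota_{I,J},\qquad\zeta\in\Phi_J(Z),\quad J\supseteq I,$$
are consistent and extend to a contraction $E_I:\Phi(Z)\to\Phi_I(Z)$. It satisfies $E_I(\ip\zeta\xi)=\ip{E_I\zeta}{\xi}$ for $\xi\in\Phi_I(Z)$, and $E_I\zeta\to\zeta$ as $I$ grows.

\begin{prop}\label{duality}
For every box $I$ we have $\Phi(Z)_I=\Phi_I(Z)$. In particular, $A$ satisfies algebraic Haag duality.
\end{prop}

\begin{proof}
Vectors of $\Phi_I(Z)$ commute with $A_{I^c}$ by naturality of $\sigma$. Conversely, let $\zeta\in\Phi(Z)_I$, and choose $\zeta_0\in\Phi_J(Z)$ with $J\supsetneq I$ and $\|\zeta-\zeta_0\|\le\epsilon$.

Cut $J$ along a face of $I$ into boxes $J_0\supseteq I$ and $K$. Let $K'$ be the translate of $K$ adjacent to $K$ on the side away from $J_0$. The morphism
$$s=(\iota_{\varnothing,K}\otimes1)(1\otimes\iota_{\varnothing,K'}^*):X^KX^{K'}\to X^KX^{K'}$$
moves the contents of $K$ to $K'$. (If $K'$ lies to the left of $K$, reverse the order of the factors.) It is a partial isometry in $A_{K\cup K'}$ with $s^*s=p_{K'}$ and $ss^*=p_K$.

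We have $p_K\zeta_0p_K=E_{J_0}(\zeta_0)p_K$, and $s$ commutes with both $E_{J_0}(\zeta_0)$ and $\zeta$. Therefore
$$s^*\zeta_0s=E_{J_0}(\zeta_0)p_{K'},\qquad s^*\zeta s=\zeta p_{K'}.$$
Right multiplication by $p_{K'}$ is isometric on $\Phi_J(Z)$, since $E_J$ undoes it. It follows that $\|\zeta_0-E_{J_0}\zeta_0\|\le2\epsilon$, so $\zeta$ is within $3\epsilon$ of $\Phi_{J_0}(Z)$. Treating the $2n$ faces of $I$ in turn, we find that $\zeta$ is within $9^n\epsilon$ of the closed subspace $\Phi_I(Z)$. Now let $\epsilon\to0$.
\end{proof}

Let $V\subseteq\Phi(Z)$ be a closed, locally generated sub-bimodule. We say that $V$ \emph{spans $Z$} if the morphisms $g\xi:X^I\to Z$, for all boxes $I$, all $\xi\in V_I$ and all $g:X^I\to\one$, form a total family. The bimodule $\Phi(Z)$ itself spans $Z$, because any $h:X^I\to Z$ equals $\iota_{\varnothing,I}^*(\iota_{\varnothing,I}\otimes h)$. In particular, $\Phi$ is faithful.

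\subsection{Central objects from bimodules}

The next proposition is the main step. It produces a half-braiding from localized vectors alone.

\begin{prop}\label{embed}
Every locally generated bimodule $W$ embeds in some $\Phi(Z)$, with $Z\in\cZ_n(\cC)$, so that its image spans $Z$.
\end{prop}

\begin{proof}
\emph{Step 1: a functor $\Psi:\cC\to\ind\cC$.} If $\xi,\xi'\in W_J$ and $a\in A_J$, then $\ip\xi{a\xi'}$ commutes with $A_{J^c}$. It therefore lies in $A_J$, by Proposition \ref{duality}.

Fix $c\in\cC$. Consider all triples consisting of a finite set $S$, a morphism $g:X^S\to c$, and a localized vector $\xi$. We define $\Psi(c)$ and a total family $k_S(g,\xi):X^S\to\Psi(c)$ by applying Lemma \ref{gram} to
\begin{equation}\label{kernel}
k_S(g,\xi)^*k_{S'}(g',\xi')=\iota_{S,J}^*\,\ip{\xi}{(\iota_{S,J}\,g^*g'\iota_{S',J}^*)\,\xi'}\,\iota_{S',J}.
\end{equation}
Here $J$ is any box containing $S\cup S'$ in which $\xi$ and $\xi'$ are localized. Enlarging $J$ to $J'$ multiplies the operator in parentheses by $p_{J'\setminus J}$. This projection commutes with $\xi'$ and is then absorbed by $\iota_{S',J'}$, so the choice of $J$ is immaterial. The matrix is positive because $(a_{ij})\mapsto(\ip{\xi_i}{a_{ij}\xi_j})$ preserves positivity.

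Setting $\Psi(h)k_S(g,\xi)=k_S(hg,\xi)$ makes $\Psi$ a linear $*$-functor. By \eqref{kernel}, $k_S$ is bilinear and
\begin{equation}\label{pad}
k_S(g,\xi)=k_T(g\iota_{S,T}^*,\xi)\,\iota_{S,T},\qquad k_I(g,a\xi a')=k_I(ga,\xi)\,a'
\end{equation}
for $S\subseteq T$ and $a,a'\in A_I$. In particular, the $k_I(g,\xi)$ with $I$ a box and $\xi\in W_I$ are already total.

\emph{Step 2: sliding.} Let $\xi\in W_I$, let $H$ be a coordinate half-space, and let $T\supseteq I$ be a finite set disjoint from $H$. Let $P,\tilde P\subseteq H$ be finite, and let $h:X^{T\cup P}\to X^{T\cup\tilde P}$ be the tensor product of $1_{X^T}$ with a morphism $X^P\to X^{\tilde P}$. We claim that
\begin{equation}\label{slide}
k_{T\cup P}(gh,\xi)=k_{T\cup\tilde P}(g,\xi)\,h.
\end{equation}
For a large box $J$, the operator $\iota_{T\cup\tilde P,J}\,h\,\iota_{T\cup P,J}^*$ is the product of $p_{J\setminus(H\cup T)}$ and an element of $A_{J\cap H}$. It therefore commutes with $\xi$. Moving it past $\xi$ in \eqref{kernel} shows that the two sides of \eqref{slide} have the same inner product with every member of the total family. This proves the claim.

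\emph{Step 3: $\Psi$ is a bimodule functor.} For $\xi\in W_I$ and $r,r'\ge0$, choose a set $P$ of $r$ sites in the half-space to the left of $I$, and a set $P'$ of $r'$ sites in the half-space to its right. We define $\varphi:X^r\Psi(c)X^{r'}\to\Psi(X^rcX^{r'})$ by
\begin{equation}\label{phi}
\varphi\circ(1_{X^r}\otimes k_I(g,\xi)\otimes1_{X^{r'}})=k_{P*I*P'}(1\otimes g\otimes1,\xi).
\end{equation}
By \eqref{slide}, the right side does not depend on $P$, $P'$ or their orderings. Taking $P,P'$ far away and using \eqref{pad}, we see that the prescription is compatible with enlarging $I$. To compare Gram matrices we may thus use a common box $I$, and then both sides give $1\otimes\ip\xi{g^*g'\xi'}\otimes1$. So $\varphi$ is a well-defined isometry.

The map $\varphi$ is natural in $c$. By \eqref{slide} it is also natural for morphisms between powers of $X$ on either side. By \eqref{pad}, formula \eqref{phi} remains true with $I$ replaced by any finite set, provided $P,P'$ are far enough away. Hence applying $\varphi$ twice is the same as applying it once with the combined powers of $X$.

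Every object of $\cC$ is a summand of a sum of powers of $X$. We therefore obtain natural, associative isometries
$$\varphi_{x,c,y}:x\Psi(c)y\to\Psi(xcy),\qquad \varphi_{\one,c,\one}=1.$$
They are unitary, for the usual reason that lax module functors over a rigid category are strong \cite{DSS}. Explicitly, naturality, associativity and the conjugate equations show that
$$\bigl(1_x\otimes\Psi(R_x^*\otimes1_c)\,\varphi_{\bar x,xc,\one}\bigr)(\bar R_x\otimes1_{\Psi(xc)})$$
is a right inverse of $\varphi_{x,c,\one}$, and the other side is symmetric.

Put $Z=\Psi(\one)$ and $\sigma_x=\varphi_{x,\one,\one}^{-1}\varphi_{\one,\one,x}$. Associativity makes $\sigma$ a half-braiding. For $\xi\in W_I$ and $S\supseteq I$ define
$$j_S(\xi)=\varphi_{X^S,\one,\one}^{-1}\,k_S(1,\xi):X^S\to X^SZ.$$
By \eqref{kernel} and \eqref{pad}, $j_I$ is $A_I$-bimodular and preserves inner products. Moreover, $g\,j_I(\xi)=k_I(g,\xi)$ for $g:X^I\to\one$. For $P,P'$ as in \eqref{phi}, we have
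\begin{equation}\label{jext}
j_{P*I*P'}(\xi)=(1\otimes\sigma_{X^{P'}})(1\otimes j_I(\xi)\otimes1).
\end{equation}

\emph{Step 4: the other directions.} Suppose $n\ge2$. Let $P$ be a finite subset of a coordinate half-space $H$ which misses $I$ and is a union of rows. Then $P\cup I=P*I=I*P$. By \eqref{slide}, we may translate $P$ inside $H$ far to the left or far to the right. Hence \eqref{jext} holds for both decompositions.

Take $P$ to be one site, and let $\beta$ be the braiding or reverse braiding that relates the two orderings. We obtain
$$(\beta_{X,X^I}\otimes1_Z)(1_X\otimes j_I(\xi))=(1\otimes\sigma_X)(j_I(\xi)\otimes1_X)\,\beta_{X,X^I}.$$
Composing with $g:X^I\to\one$ gives $1_X\otimes k_I(g,\xi)=\sigma_X\beta_{X,Z}(1_X\otimes k_I(g,\xi))$. By totality, $\sigma_X\beta_{X,Z}=1$. For $n=2$ both choices of $\beta$ occur, as $H$ may lie above or below $I$. Since $X$ is generating, \eqref{transparent} follows, and $Z\in\cZ_n(\cC)$.

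For every $n$, we have now shown that $j_J(\xi)=j_I(\xi)_J$ when $J$ extends $I$ across one face, and hence for all boxes $J\supseteq I$. So the $j_I$ define an embedding $W\to\Phi(Z)$. Its image spans $Z$ because the $k_I(g,\xi)$ are total.
\end{proof}

\begin{lem}\label{extend}
Let $V\subseteq\Phi(Z)$ be a closed, locally generated sub-bimodule.
\begin{enumerate}
\item If $V$ spans $Z$, then every bounded bimodule map $T:V\to\Phi(Z')$ is the restriction of $\Phi(t)$ for a unique central $t:Z\to Z'$. If $T$ is an embedding, then $t$ is an isometry.
\item $V$ spans $Z$ if and only if $V^\perp=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Proposition \ref{duality}, $T$ maps $V_I\subseteq\Phi_I(Z)$ into $\Phi_I(Z')$. A bounded module map satisfies $\ip{T\eta}{T\eta}\le\|T\|^2\ip\eta\eta$ \cite[Theorem 2.8]{P}. Applying this to $\eta=\sum\eta_ia_i$ gives the same inequality for Gram matrices.

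Given finitely many morphisms $g_i\xi_i$ with $g_i$ mapping to $\one$, we may pad them with $\iota$ so that they share one box $I$. Their Gram matrix is then that of the vectors $(\iota_{\varnothing,I}g_i)\xi_i\in V$. Lemma \ref{gram} now gives a unique $t$ in $\ind\cC$ with $t\circ(g\xi)=g(T\xi)$. It is an isometry when $T$ is an embedding.

For $\xi\in V_I$ put $\zeta=(1\otimes t)\xi-T\xi$. Extending $I$ to the left by a box $P$ shows that $g(1_{X^P}\otimes\zeta)=0$ for every $g:X^PX^I\to\one$. For large $P$, the dual of $X^I$ is a summand of a multiple of $X^P$. Hence $\zeta=0$ by Frobenius reciprocity, and $T\xi=(1\otimes t)\xi$.

Next extend $I$ to the right by a box $P'$, apply this identity to $\xi_{I*P'}$, and compose with $g:X^I\to\one$. With $x=X^{P'}$ we get
$$\bigl((1_x\otimes t)\sigma_{Z,x}-\sigma_{Z',x}(t\otimes1_x)\bigr)(g\xi\otimes1_x)=0.$$
By naturality this holds for all $x\in\cC$, and by totality $t$ is central.

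(2) Suppose that $V$ spans $Z$ and $\zeta\perp V$. Let $I$ be a box, and let $\xi\in V_{I'}$ and $g':X^{I'}\to\one$. Choose a box $J=P*I'*P'$ containing $I$ with $|P|\ge|I|$, and a coisometry $w:X^P\to X^I$. Put $g=w\otimes g'\otimes\iota_{\varnothing,P'}^*$. Then $\iota_{I,J}g\in A_J$, so
$$0=\iota_{I,J}^*\,E_J\bigl(\ip{\zeta}{(\iota_{I,J}g)\xi}\bigr)=E_I(\zeta)^*\,(w\otimes g'\xi\otimes\iota_{\varnothing,P'}^*).$$
Thus $E_I(\zeta)^*$ annihilates the total family $1_{X^I}\otimes g'\xi$. So $E_I\zeta=0$ for all $I$, and $\zeta=0$.

Conversely, suppose $V^\perp=0$. By Proposition \ref{embed}, $V$ embeds in some $\Phi(Z_0)$ so as to span $Z_0$. By (1), its inclusion in $\Phi(Z)$ is then $\Phi(t)$ for a central isometry $t$. The range of $\Phi(1-tt^*)$ is orthogonal to $V$. Hence $t$ is unitary, and $V$ spans $Z$.
\end{proof}

\subsection{The braided category and the DHR functor}

\begin{thm}[cf.\ Theorem \ref{A}]\label{main}
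Every locally generated bimodule has a saturation, unique up to a unique unitary. The category $\sDHR(A)$ is a braided C*-tensor category with product $\overline{W\boxtimes W'}$. Its associator extends that of $\boxtimes$. Its braiding is determined by
$$\xi\boxtimes\eta\mapsto\eta\boxtimes\xi$$
for $\xi$ localized sufficiently far to the left of $\eta$. The functor $\Phi:\cZ_n(\cC)\to\sDHR(A)$ is a braided equivalence.
\end{thm}

\begin{proof}
Suppose $\Phi(Z)\subseteq W$ with $W$ locally generated, and embed $W$ in some $\Phi(Z')$. By Lemma \ref{extend}(1), the composite is $\Phi(t)$ for an isometry $t$. Hence $\Phi(Z)$ is orthogonally complemented in $\Phi(Z')$, and therefore in $W$. This shows that $\Phi(Z)$ is saturated.

By Proposition \ref{embed} and Lemma \ref{extend}(2), every locally generated $W$ embeds essentially in some $\Phi(Z)$. So saturations exist, and every saturated bimodule is of the form $\Phi(Z)$. Lemma \ref{extend} also shows that $\Phi$ is fully faithful, and that a bounded bimodule map from $W$ to a saturated bimodule extends uniquely to $\overline W$. Uniqueness of saturations follows.

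For $\xi\in\Phi_I(Z)$ and $\eta\in\Phi_I(Z')$ put $\xi\cdot\eta=(\xi\otimes1_{Z'})\eta$. This product is associative and compatible with enlarging $I$. The assignment $\xi\boxtimes\eta\mapsto\xi\cdot\eta$ is a natural embedding $\Phi(Z)\boxtimes\Phi(Z')\to\Phi(ZZ')$.

Now let $\xi$ and $\eta$ be localized in boxes $I$ and $I'$, with $I$ to the left of $I'$. Let $J\supseteq I\cup I'$ be a box, and let $g:X^I\to\one$ and $g':X^{I'}\to\one$. Naturality of the half-braidings gives
\begin{align}
\bigl((g\otimes g')\iota_{I\cup I',J}^*\bigr)(\xi\cdot\eta)&=(g\xi\otimes g'\eta)\,\iota_{I\cup I',J}^*,\label{prod}\\
\eta\cdot\xi&=(1\otimes\sigma_{Z,Z'})(\xi\cdot\eta).\label{swap}
\end{align}
By \eqref{prod}, the sub-bimodule generated by these products spans $ZZ'$, even if we require $I$ and $I'$ to be further apart than any given distance. The same argument applies to three or more factors.

Therefore $\Phi(ZZ')$ is the saturation of $\Phi(Z)\boxtimes\Phi(Z')$, and the associator of $\boxtimes$ extends uniquely to that of $\cZ_n(\cC)$. By \eqref{swap} and Lemma \ref{extend}(1), $\Phi(\sigma_{Z,Z'})$ is the unique morphism that performs the stated exchange. The pentagon and hexagon identities are inherited from $\cZ_n(\cC)$.
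\end{proof}

\begin{prop}[cf.\ Theorem \ref{A}]\label{finite}
$\DHR(A)$ is a full braided tensor subcategory of $\sDHR(A)$. It contains $\Phi(Z)$ if and only if $X^NZ$ is a summand of a finite multiple of $X^N$ for some $N$.
\end{prop}

\begin{proof}
A bimodule with a finite localized basis $(b_i)$ is locally generated. It is saturated, since $\sum b_i\ip{b_i}{\,\cdot\,}$ is an orthogonal projection onto it in any larger bimodule. The tensor products therefore agree. The braiding of \cite{J} exchanges distant basis vectors, as ours does.

Suppose that $\Phi(Z)$ has a finite basis $b_i\in\Phi_I(Z)$, and put $e=\sum b_ib_i^*\in\End(X^IZ)$. For a box $J=P*I$ and $h:X^J\to X^IZ$, expanding the vector $\iota_{\varnothing,P}\otimes h$ in this basis gives $eh=h$. These $h$ are total, so $e=1$. Thus $X^IZ$ is a summand of a finite multiple of $X^I$.

Conversely, if the condition holds for $N$, then it holds for all larger exponents. Every box $I$ with $|I|\ge N$ then carries finitely many $b_i\in\Phi_I(Z)$ with $\sum b_ib_i^*=1$, and these form a basis of $\Phi(Z)$.
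\end{proof}

\begin{prop}[cf.\ Theorem \ref{A}]\label{functor}
A bounded spread isomorphism $\alpha:A\to B$ between nets as above induces a braided equivalence $\sDHR(\alpha):\sDHR(A)\to\sDHR(B)$, compatibly with composition. If $\alpha\in\FDQC(A)$, then $\sDHR(\alpha)$ is monoidally isomorphic to the identity.
\end{prop}

\begin{proof}
We use the construction of \cite[Theorem A]{J}. Let $\alpha_*W$ be $W$, with $B$ acting through $\alpha^{-1}$ and with inner product $\alpha(\ip\cdot\cdot)$. The equivalence $\alpha_*$ preserves $\boxtimes$ and orthogonal complements, and it changes the localization region of a vector by a bounded amount. It therefore preserves all the structure described in Theorem \ref{main}.

Let $\alpha$ be a circuit of depth one. For $\xi\in W_I$, let $U$ be any finite product of distinct gates that includes all those meeting $I$. Then $U\xi U^*$ does not depend on $U$. This defines a unitary $\alpha_*W\to W$, with inverse $\xi\mapsto U^*\xi U$. It is natural in $W$ and compatible with $\boxtimes$, and hence with the saturated product.
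\end{proof}

This completes the proof of Theorem \ref{A}.

\begin{rem}
The tensor product does need to be saturated. Let $\cC=\Rep(U(1))$ and $X=\chi^{-1}\oplus\one\oplus\chi$, and give $\chi^{\pm1}$ the half-braidings coming from the symmetry. Then $\Phi(\chi)$ consists of operators that lower the charge by one, and $\Phi(\chi^{-1})$ of those that raise it. The products $\Phi(\chi)\boxtimes\Phi(\chi^{-1})$ and $\Phi(\chi^{-1})\boxtimes\Phi(\chi)$ are ideals of $A$. The state of maximal charge vanishes on the first but not on the second, so they are not isomorphic as bimodules. Both have saturation $A$.
\end{rem}

\section{Centers and Morita equivalence}

In this section $\cC$ and $\cD$ are arbitrary unitary tensor categories. A \emph{Morita equivalence} between them is a unitary multi-tensor category $\cM=\bigoplus_{i,j=1}^2\cM_{ij}$ with $\cM_{12}\ne0$, together with identifications $\cM_{11}\cong\cC$ and $\cM_{22}\cong\cD$. Two Morita equivalences are \emph{equivalent} if their bimodule categories $\cM_{12}$ are. The classes with $\cD=\cC$ form the group $\BrPic(\cC)$.

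A \emph{Q-system} in $\cD$ is a unital algebra $Q$ whose multiplication $\mu$ is a coisometry satisfying the Frobenius identities. If $Q$ is simple as a bimodule over itself, its modules and bimodules form a Morita equivalence between $\cD$ and ${}_Q\cD_Q$. Every Morita equivalence is of this form. We refer to \cite{CHJP,NY} for these notions. We use the following result, whose algebraic version is due to Schauenburg \cite{S}.

\begin{thm}[{\cite[Section 5]{NY}}]\label{NY}
Let $Q\in\cD$ be a Q-system which is simple as a bimodule. Then $Z\mapsto ZQ$ is a braided equivalence $\cZ(\ind\cD)\to\cZ(\ind{}_Q\cD_Q)$. The tensorator is induced by
$$(1_{ZZ'}\otimes\mu)(1_Z\otimes\sigma_{Z',Q}^{-1}\otimes1_Q):ZQZ'Q\to ZZ'Q,$$
the two actions of $Q$ are the cases $Z=\one$ and $Z'=\one$ of this map, and the half-braiding is induced by that of $Z$.
\end{thm}

Equivalently, the objects of $\cZ(\ind\cM)$ are sums $Z_1\oplus Z_2$ with $Z_i\in\cZ(\ind\cM_{ii})$, and each of the two restrictions is an equivalence. We call $Z_1\mapsto Z_2$ the equivalence \emph{induced by} $\cM$. This assignment respects composition.

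\subsection{The regular half-braiding}

For $c\in\ind\cC$ let $\sI(c)=\bigoplus_{a\in\Irr\cC}ac\bar a$. Let $\rho_a:\sI(c)\to ac\bar a$ be $d_a^{-1/2}$ times the projection onto that summand, and put $\varepsilon_c=\rho_\one:\sI(c)\to c$. For any $y\in\cC$ set $\rho_y=\sum(w\otimes1_c\otimes\bar w)\rho_a$, where $w:a\to y$ runs over isometries decomposing $y$ into simple objects.

The regular half-braiding \cite[Section 3.2]{NY} on $\sI(c)$ is given by
\begin{equation}\label{reg}
(1_x\otimes\rho_y)\,\sigma_x=(1_{xyc\bar y}\otimes R_x^*)(\rho_{xy}\otimes1_x).
\end{equation}
The weights $d_a^{-1/2}$ make it unitary. Indeed, $\sigma_x=\sum w\otimes1_c\otimes w'^*$, where for simple $a,a'$ the $w$ form an orthonormal basis of $\Hom(a',xa)$, and their normalized Frobenius transforms $w'$ form one of $\Hom(\bar a,\bar a'x)$.

\begin{lem}\label{adj}
Let $Z\in\cZ(\ind\cC)$. A morphism $t:Z\to\sI(c)$ is central if and only if
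$$\rho_yt=(1_y\otimes\varepsilon_ct\otimes1_{\bar y})(\sigma_{Z,y}\otimes1_{\bar y})(1_Z\otimes\bar R_y)$$
for all simple $y$. In particular, a central $t$ is determined by $\varepsilon_ct$.
\end{lem}

\begin{proof}
The case $y=\one$ of \eqref{reg} gives the formula when $t$ is the identity, and hence whenever $t$ is central. Conversely, if the formula holds for simple $y$, then it holds for all $y$. Substituting it for $\rho_{xy}t$ in \eqref{reg} gives $(1_x\otimes\rho_y)\sigma_x(t\otimes1_x)=(1_x\otimes\rho_yt)\sigma_{Z,x}$, so $t$ is central.
\end{proof}

Put $L=\sI(\one)$. Define $\mu_{c,c'}:\sI(c)\sI(c')\to\sI(cc')$ to be $d_a^{-1/2}(1_{ac}\otimes R_a^*\otimes1_{c'\bar a})$ on the summand indexed by $(a,a)$, and zero on the other summands. These maps are natural, associative coisometries. On each summand one checks at once the Frobenius identity
\begin{equation}\label{frob}
(\mu_{c,c'}\otimes1)(1\otimes\mu_{c',c''}^*)=\mu_{cc',c''}^*\,\mu_{c,c'c''}.
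\end{equation}
For central $Z$, define the unitary $\nu_Z=\bigoplus_a\sigma_{Z,a}\otimes1_{\bar a}:ZL\to\sI(Z)$. We have
$$\rho_a\mu=(1\otimes R_a^*\otimes1)(\rho_a\otimes\rho_a),\qquad\rho_a\nu_Z=(\sigma_{Z,a}\otimes1)(1\otimes\rho_a).$$
By the case $y=\one$ of \eqref{reg}, these are the formulas of Lemma \ref{adj} for $\varepsilon\mu=\varepsilon\otimes\varepsilon$ and $\varepsilon\nu_Z=1\otimes\varepsilon$. So $\mu$ and $\nu$ are central. Finally,
\begin{align}
\mu_{c,\one}&=\mu_{\one,c}\,\sigma_{\sI(c),L},\label{comm}\\
\mu_{Z,Z'}(\nu_Z\otimes\nu_{Z'})&=\nu_{ZZ'}(1_{ZZ'}\otimes\mu_{\one,\one})(1_Z\otimes\sigma_{Z',L}^{-1}\otimes1_L).\label{proj}
\end{align}
In each identity both sides are central. They agree after composing with $\varepsilon$, by naturality of the half-braidings with respect to $\varepsilon_\one:L\to\one$, so they are equal by Lemma \ref{adj}.

\subsection{Reconstructing the Morita equivalence}

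\begin{thm}[cf.\ Theorem \ref{B}]
Every braided equivalence $F:\cZ(\ind\cC)\to\cZ(\ind\cD)$ is induced by a Morita equivalence.
\end{thm}

\begin{proof}
Put $\sJ(c)=F(\sI(c))$ and $N=\sJ(\one)$. We suppress the tensorator of $F$ and keep the names $\mu,\nu$ for the transported morphisms, so that \eqref{frob}--\eqref{proj} hold in $\ind\cD$. For any morphism $v:\one\to N$ of $\ind\cD$, central or not, \eqref{comm} and naturality give
\begin{equation}\label{lr}
\mu_{c,\one}(1\otimes v)=\mu_{\one,c}(v\otimes1).
\end{equation}

\emph{Step 1: $N$ has a unital summand.} Write $\mu=\mu_{\one,\one}$. Since $\mu\ne0$, there are $x\in\cD$ and $k:x\to N$ with $\lambda=\mu(k\otimes1_N)\ne0$. Define
$$v=(R_x^*\otimes1_N)\bigl(1_{\bar x}\otimes(k^*\otimes1_N)\mu^*k\bigr)R_x:\one\to N.$$
By the adjoint of \eqref{frob},
$$h:=\mu(v\otimes1_N)=(R_x^*\otimes1_N)(1_{\bar x}\otimes\lambda^*\lambda)(R_x\otimes1_N).$$
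This is a nonzero positive element of the von Neumann algebra $\End(N)$. Associativity and \eqref{lr} give $\mu(h\otimes1)=h\mu=\mu(1\otimes h)$. The same relations then hold for bounded Borel functions of $h$.

Choose $\epsilon>0$ such that $e=1_{[\epsilon,\infty)}(h)\ne0$, and put $u=f(h)v$ with $f(t)=t^{-1}1_{[\epsilon,\infty)}(t)$. Then
\begin{equation}\label{unit}
\mu(u\otimes1)=e=\mu(1\otimes u),\qquad eu=u.
\end{equation}
So $Q=eN$ is an algebra with unit $u$, whose multiplication is a coisometry satisfying the Frobenius identities. The morphism $\mu^*u$ makes $Q$ self-dual. Hence $Q$ lies in $\cD$ and is a Q-system. Replace $e$ by a minimal projection in the algebra of bimodule endomorphisms of $Q$, and $u$ by its image under that projection. Then \eqref{unit} still holds, and $Q$ is simple as a bimodule.

\emph{Step 2: a tensor functor.} Put $e_c=\mu_{\one,c}(u\otimes1)=\mu_{c,\one}(1\otimes u)\in\End(\sJ(c))$. By associativity, $e_c$ is idempotent and $e_c\mu_{\one,c}=\mu_{\one,c}(e\otimes1)$. Thus $e_c=\mu_{\one,c}(e\otimes1)\mu_{\one,c}^*$ is a projection. It is natural in $c$, and
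$$e_{cc'}\mu_{c,c'}=\mu_{c,c'}(e_c\otimes1)=\mu_{c,c'}(1\otimes e_{c'}).$$
Hence $G(c)=e_c\sJ(c)$ is a unital $Q$-bimodule, and $\mu_{c,c'}$ restricts to a coisometry $G(c)G(c')\to G(cc')$. By \eqref{frob}, the support of this coisometry is $(\mu_{c,\one}\otimes1)(1\otimes\mu_{\one,c'}^*)$, which is the projection defining $G(c)\otimes_QG(c')$.

Every $Q$-bimodule in $\ind\cD$ is a summand of a free one, so these bimodules form $\ind{}_Q\cD_Q$. We have obtained a tensor functor $G:\ind\cC\to\ind{}_Q\cD_Q$. It preserves direct sums because $\sI$ and $F$ do. It also preserves dualizability, so it maps $\cC$ into ${}_Q\cD_Q$.

\emph{Step 3: $G$ is fully faithful on $\cC$.} By Frobenius reciprocity and simplicity of $Q$, it suffices to show that every bimodule map $t:Q\to G(c)$ vanishes when $c$ is simple and $c\not\cong\one$. Consider the central morphism
$$T=\mu_{\one,c}-\mu_{c,\one}\,\sigma_{N,\sJ(c)}:N\sJ(c)\to\sJ(c).$$
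Let $K\subseteq\sJ(c)$ be the subobject in $\ind\cD$ spanned by the ranges of all $k:y\to\sJ(c)$, $y\in\cD$, with $T(1_N\otimes k)=0$. Since $t$ is a bimodule map, $\mu_{\one,c}(1\otimes tu)=te=\mu_{c,\one}(tu\otimes1)$. So $tu$ is such a $k$, and it is enough to prove that $K=0$.

We first show that $K$ is a central subobject. Given $k$ as above and $x\in\cD$, put
$$k'=\sigma_{\sJ(c),x}(k\otimes1_x),\qquad k''=(R_x^*\otimes1)(1_{\bar x}\otimes k').$$
Centrality of $T$ gives $(1_x\otimes T)(\sigma_{N,x}\otimes1)(1_N\otimes k')=0$. Since
$$1_N\otimes R_x^*=(R_x^*\otimes1_N)(1_{\bar x}\otimes\sigma_{N,x})(\sigma_{N,\bar x}\otimes1_x),$$
it follows that $T(1_N\otimes k'')=0$. Thus $k''$ has range in $K$, and $k'$ has range in $xK$. So $\sigma_x$ maps $Kx$ into $xK$ for every $x$. The inverse $\sigma_x^{-1}$ is a Frobenius transform of $\sigma_{\bar x}$, and therefore maps $xK$ into $Kx$. Hence the projection onto $K$ is central.

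We can now transport $K$ back along $F$. This gives a central isometry $k_0:K_0\to\sI(c)$ such that
$$\mu_{\one,c}(1_L\otimes k_0)=\mu_{c,\one}\,\sigma_{L,\sI(c)}(1_L\otimes k_0).$$
Compose on the left with $\varepsilon_c$ and on the right with $\varepsilon_\one^*\otimes1$. By naturality,
$$\varepsilon_ck_0=(1_c\otimes\varepsilon_\one)\,\sigma_{L,c}\,(\varepsilon_\one^*\otimes1_c)\,\varepsilon_ck_0.$$
By \eqref{reg}, the right side contains the factor $\rho_c\varepsilon_\one^*$, which vanishes because $c\not\cong\one$. So $\varepsilon_ck_0=0$, and $k_0=0$ by Lemma \ref{adj}.

\emph{Step 4: $G$ is an equivalence inducing $F$.} By \eqref{proj}, $\nu_Z$ restricts to a unitary of $Q$-bimodules $F(Z)Q\cong G(Z)$, natural and monoidal in $Z\in\cZ(\ind\cC)$. Every simple object of ${}_Q\cD_Q$ is a summand of a central object, namely of its own regular half-braiding. By Theorem \ref{NY}, it is therefore a summand of some $F(Z)Q\cong G(Z)$, and so of some $G(c)$ with $c$ simple. With Step 3, this shows that $G:\cC\to{}_Q\cD_Q$ is an equivalence.

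Naturality with respect to the central morphisms $\sigma_{Z,Z'}$ shows that the unitary $F(Z)Q\cong G(Z)$ intertwines the half-braidings with every object $G(Z')$. It therefore intertwines those with every simple object. Thus $F$ is induced by the Morita equivalence given by $Q$ and $G$.
\end{proof}

\begin{prop}[cf.\ Theorem \ref{B}]
Morita equivalences that induce isomorphic braided equivalences are equivalent.
\end{prop}

\begin{proof}
After composing one with the inverse of the other, we may assume that $\cM_{11}=\cM_{22}=\cC$ and that $\cM$ induces the identity. Thus there are unitaries $\theta_Z:Z_2\to Z_1$, natural and monoidal in $Z\in\cZ(\ind\cM)$.

For $c\in\cM_{11}$, the construction of $\sI(c)$ and $\mu$ works unchanged in $\cM$, with $a$ ranging over the simple objects of $\cM_{11}$ and $\cM_{21}$. We obtain natural unitaries
$$\theta_{\sI(c)}:\bigoplus_{m\in\Irr\cM_{21}}mc\bar m\longrightarrow\bigoplus_{a\in\Irr\cC}ac\bar a$$
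that intertwine the maps $\mu$. For $c=\one$, the displayed summands are the ranges of the minimal bimodule projections of the two algebras. Hence $\theta$ carries some $m\bar m$ onto the summand $\one$. Then $d_m=1$, so $m$ is invertible.

Compatibility with $\mu_{\one,c}$ shows that $\theta_{\sI(c)}$ carries $mc\bar m$ onto the summand $c$. Compatibility with $\mu_{c,c'}$ says that these isomorphisms $mc\bar m\cong c$ are monoidal. Therefore $c\mapsto c\bar m$ is an equivalence of bimodule categories $\cC\to\cM_{12}$.
\end{proof}

\section{Dualities of 1D spin systems}

From now on $n=1$.

\begin{proof}[Proof of Theorem \ref{C}]
Theorems \ref{A} and \ref{B} give the homomorphism in (1) and the first assertion of (2).

Let $G$ be an autoequivalence of $\cC$ with a unitary $G(X)\cong X$. Applying $G$ to morphisms defines a QCA $\alpha_G$ of spread zero, as in \cite{J}. Applying $G$ to $\Hom(X^I,X^IZ)$ gives monoidal unitaries $(\alpha_G)_*\Phi(Z)\cong\Phi(G(Z))$. So $\sDHR(\alpha_G)$ is induced by $G$.

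Finally, let $\cM$ be a Morita equivalence. We use the half-site translation of \cite{JL}. Choose $0\ne m_0\in\cM_{12}$ and put $m=Xm_0Y$. The objects $X'=m\bar m$ and $Y'=\bar mm$ contain $X$ and $Y$ respectively, so they are generating. The maps
$$\End(X'^{\,k})\to\End(Y'^{\,k+1}),\qquad a\mapsto1_{\bar m}\otimes a\otimes1_m,$$
define a bounded spread isomorphism $\alpha:A(\cC,X')\to A(\cD,Y')$, whose inverse is $a\mapsto1_m\otimes a\otimes1_{\bar m}$. For $Z_1\oplus Z_2\in\cZ(\ind\cM)$, the maps $\xi\mapsto(1\otimes\sigma_m)(1_{\bar m}\otimes\xi\otimes1_m)$ define in the same way natural monoidal unitaries $\alpha_*\Phi(Z_1)\cong\Phi(Z_2)$. Hence $\sDHR(\alpha)$ is induced by $\cM$.
\end{proof}

\begin{ex}[cf.\ Corollary \ref{D}(1)]\textbf{Temperley--Lieb chains.}
For $\delta\ge2$, the even Temperley--Lieb category $\cC_\delta$ has the fusion rules of $SO(3)$. The dimension of each nontrivial simple object is strictly increasing in $\delta$. The coarse grained Heisenberg chain is built from $\cC_2=\Rep(SO(3))$.

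Comparing highest spins in Proposition \ref{finite}, we see that $\Phi(Z)\in\DHR(A)$ forces $Z=H\otimes\one$ with $\dim H<\infty$. A half-braiding on this object consists of unitaries on $H$, one for each spin, which multiply according to the fusion rules. Spin one occurs in its own square and generates, so they are all trivial. Thus $\DHR(A)\cong\Hilb_{f.d.}$ for every $\delta\geq 2$.

Suppose that chains built from $\cC_\delta$ and $\cC_{\delta'}$ are isomorphic with bounded spread. By Theorem \ref{C} there is a Morita equivalence. Choose $m$ in it so that $X'=m\bar m$ and $Y'=\bar mm$ are generating. Let $\chi$ and $\chi'$ be the characters of $SO(3)$ with the same multiplicities as $X'$ and $Y'$, viewed as functions of the rotation angle $t\in[0,\pi]$.

Frobenius reciprocity gives $\dim\Hom(\one,X'^{\,k})=\dim\Hom(\one,Y'^{\,k})$ for all $k$. So $\chi$ and $\chi'$ have the same distribution under Haar measure. Each attains its maximum only at $t=0$ and decreases strictly near $0$. Their superlevel sets near the common maximum are therefore intervals $[0,t)$ of equal measure, and so coincide. Hence $\chi=\chi'$ near $0$, and therefore everywhere. Thus $X'$ and $Y'$ have the same multiplicities. Both have dimension $d_m^2$, so $\delta=\delta'$.
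\end{ex}

\begin{ex}[cf.\ Corollary \ref{D}(2)]\textbf{Connected groups.}
Let $G$ be compact and connected, and let $\cM$ be a Morita equivalence between $\Rep(G)$ and $\cD$. For simple $m\in\cM_{12}$, the Q-system $Q=m\bar m$ is a finite dimensional C*-algebra with an ergodic action of $G$. A connected group acts trivially on the center of $Q$, so $Q$ is a matrix algebra. Hence $V\mapsto V\otimes Q$ is a monoidal equivalence from $\Rep(G)$ to ${}_Q\Rep(G)_Q\cong\cD$. Now apply Theorem \ref{C}(2).
\end{ex}

\begin{ex}[cf.\ Corollary \ref{D}(3)]\textbf{A circle of QCA.}
Let $\cC=\Rep(U(1)\times U(1))$, whose simple objects are the charges $q\in\bbZ^2$. For $z\in U(1)$, let $G_z$ be the identity functor equipped with the tensorator $z^{q_1q_2'}$ on $q\otimes q'$. It fixes $X$, and $z\mapsto\alpha_{G_z}$ is a homomorphism $U(1)\to\QCA(A)$.

On a central object with underlying charge $q$, the functor $G_z$ multiplies the half-braiding with $q'$ by $z^{\pm(q_1q_2'-q_2q_1')}$, where the sign depends only on conventions. For $z\ne1$ this changes the isomorphism class of every such object with $q=(1,0)$. By Proposition \ref{functor}, the circle therefore embeds in $\QCA(A)/\FDQC(A)$.

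On the other hand, no nonzero translation preserves a finite nonempty set of charges. By Proposition \ref{finite}, $\DHR(A)$ thus consists of the half-braidings on finite multiples of $\one$. Every $G_z$ acts trivially on this subcategory.
\end{ex}

\end{document}
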